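\documentclass[12pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title[The Paulsen problem for wavelets]{Approximation of wavelet frames by
Parseval wavelets: the Paulsen problem for affine systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a wavelet frame with bounds $1-\eps$ and $1$, whose generators
have any positive Sobolev regularity, lies within
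$O(\sqrt{\eps}\,\log^2(1/\eps))$ of a Parseval wavelet frame with the same
number of generators. This holds in $L^2(\R^d)$ for every expansive integer
dilation, and the exponent $1/2$ is best possible. If small extra generators
are admitted, no regularity is needed. The corresponding statement in the
operator norm is false.
\end{abstract}
\maketitle

Let $F$ be the synthesis operator of a frame and let $F=W|F|$ be its polar
decomposition. The partial isometry $W$ is the synthesis operator of a Parseval
(normalized tight) frame, and it is close to $F$ as soon as the frame bounds are
close to one. For bases this is the orthogonalization of P.-O.~L\"owdin
(\cite{Loew}). M.~Frank, V.~I.~Paulsen and T.~R.~Tiballi showed that it yields
the {\it symmetric approximation} of a frame, i.e.~the nearest Parseval frame
with the same linear dependencies, whenever there is one at finite quadratic
distance (\cite{FPT}). The frames used in practice carry additional structure,
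and one would like the approximation to keep it.

The best known instance is the {\it Paulsen problem}, where all vectors are to
have the same norm. It asks how far a frame in dimension $d$ which is Parseval
and equal-norm up to a relative error $\eps$ can be from a frame with both
properties. After work of T.~C.~Kwok, L.~C.~Lau, Y.~T.~Lee and A.~Ramachandran
and of L.~Hamilton and A.~Moitra (\cite{KLLR,HM}), the optimal order $\eps d$ of
the squared distance was obtained for complex frames by D.~G.~Mixon, T.~Needham
and C.~Shonkwiler (\cite{MNS}). For Gabor frames, and for orbits of projective
group representations in general, the polar decomposition respects the structure
and gives the nearest Parseval generator. This is due to A.~J.~E.~M.~Janssen and
T.~Strohmer and to Deguang Han (\cite{JS,Han2}).

\smallskip
Wavelet frames, the application named in \cite{FPT}, behave differently.
Dilations and integer translations do not combine to a group, and the polar
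decomposition of a wavelet frame is in general not a wavelet system. Han
extended his theorem to semi-orthogonal wavelet frames and noted that it does
not hold for all wavelet frames (\cite{Han1,Han2}). Nearly tight wavelet frames
have been used in place of tight ones since the early work of I.~Daubechies
(\cite[Ch.~3]{Dau}), and there is a theory of approximate reconstruction from
wavelet frames (\cite{BL,BCH}). We know of no earlier result which shows, beyond
the semi-orthogonal case, that a redundant nearly tight wavelet frame is near a
tight one.

The purpose of this paper is to prove such a result. Fix an expansive integer
dilation of $\R^d$, and let $\cP_r$ be the set of $r$-tuples in $L^2(\R^d)$
which generate Parseval wavelet frames. Suppose that the $r$-tuple $\Psi$
generates a frame with bounds $1-\eps$ and $1$. Our main result, Theorem
\ref{th-main}, states that
\[
  \dist(\Psi,\cP_r)\le C\sqrt{r\eps}\,\log^2(L/\eps)
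  \qquad\text{if}\quad \|\Psi\|_{H^\alpha}\le L,\quad \alpha>0,\quad L\ge1,
\]
where $C$ depends only on the dilation and on $\alpha$. No multiresolution
analysis and no dual wavelet is assumed. The distance can be of order
$\sqrt\eps$, so the exponent is the same as in the Paulsen problem. For
arbitrary generators in $L^2$ we obtain
$\dist((\Psi,0),\cP_{2r})\le12\sqrt r\,\eps^{1/4}$. We have not been able to
decide whether the logarithm can be removed, nor whether there is a bound
without regularity and without extra generators. Our approximants are
band-limited, but we make no claim about their decay in space.

\smallskip
Section one treats finite frames whose supports are nested like the branches of
a tree. The essential point is that the estimates do not depend on the height of
the tree. Section two transfers them to wavelets. In section three we show that
for Riesz bases the distance is of order $\eps$, and that, in contrast to the
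polar decomposition, it cannot be made small in the operator norm.

\section{Approximation of finite frames with nested supports}

All spaces in this section are finite-dimensional, and $\|\cdot\|$ is the
operator norm. For vertices of a finite rooted tree we write $u\le t$ if $t$
lies on the path from $u$ to the root. Let $X$ be a finite set, let a
{\it starting vertex} $s(x)$ be given for each $x\in X$, and put
$X_t=\{x\in X: s(x)\le t\}$.

\begin{definition}
A {\it nested system of width} $r$ is a family of operators
$V_t:\C^r\to l_2(X_t)\subseteq l_2(X)$, one for each vertex $t$. Its
{\it frame operator} is $S=\sum_tV_tV_t^*$. The system has {\it length at most}
$n$ if the row $x$ of $V_t$ vanishes whenever the distance from $s(x)$ to $t$ is
at least $n$.
\end{definition}

Suppose that $\Delta\ge0$ is a diagonal operator on $l_2(X)$, and let $P_t$ be
the projection onto $l_2(X_t)$. On $l_2(X_t)$ we define
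\[
  D_t=\Delta P_t-\sum_{u\le t}V_uV_u^*,\qquad D_t^{\inn}=D_t+V_tV_t^* .
\]
The sets $X_u$ and $X_t$ are disjoint if $u$ and $t$ are incomparable. Hence
\begin{align}
  D_t&=P_t(\Delta-S)P_t+\sum_{u>t}P_tV_uV_u^*P_t , \label{eq-tail}\\
  D_t^{\inn}&=\bigoplus_{c\text{ child of }t}D_c\ \oplus
  \bigoplus_{s(x)=t}\Delta(x) . \label{eq-in}
\end{align}
We shall replace the operators $D_t$ by operators of small rank and restore the
relation between a vertex and its children by a polar decomposition. The
resulting co-isometries play the part of the generalized filters of
\cite{BJMP}, and truncating small singular values is the usual device of model
reduction, cf.~\cite{DV}. The following lemma supplies the co-isometries.

\begin{lemma}\label{lem-polar}
Let $Y:\mathcal Y\to H$ and $Z:\mathcal Z\to H$ satisfy
$\dim\mathcal Y\ge\dim\mathcal Z$ and $\|YY^*-ZZ^*\|\le b^2$. Then there is
$U:\mathcal Y\to\mathcal Z$ with $UU^*=I$ and $\|Y-ZU\|\le2b$.
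\end{lemma}

\begin{proof}
We have $\|\,|Y^*|-|Z^*|\,\|\le b$ by \cite[Th.~X.1.1]{Bha}. Write $Y=|Y^*|u$
and $Z=|Z^*|w$ with partial isometries onto the ranges of $Y$ and $Z$, and put
$C=w^*u$. Then $ZC=|Z^*|u$, so $\|Y-ZC\|\le b$. By the assumption on the
dimensions, $C=|C^*|U$ with $UU^*=I$. Since $(I-|C^*|)^2\le I-CC^*$,
\[
  \|Z(U-C)\|^2\le\|Z(I-CC^*)Z^*\|=\|(I-uu^*)|Z^*|\,\|^2\le b^2 .
\]
The last step uses $(I-uu^*)|Y^*|=0$.
\end{proof}

If the lemma is applied at every vertex, the errors add up over all levels of
the tree. To prevent this we lower the truncation threshold by a large factor
every $n$ levels, and only for the points which have already started. The errors
coming from below are then halved each time.

\begin{theorem}\label{th-length}
Let $\{V_t\}$ be a nested system of width $r$ and length at most $n$. Suppose
that $\|S-\Delta\|\le\eps$ for a diagonal operator $\Delta\ge0$ and some
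$\eps>0$. Then there is a nested system $\{V_t'\}$ of width $r$ whose frame
operator $S'$ is diagonal, with $S'\le\Delta$ and
\[
  \|V_t'-V_t\|\le800\,n^2\sqrt\eps\qquad\text{for every }t .
\]
\end{theorem}

\begin{proof}
Put $M=20n$ and $\delta=4M^2\eps$. For a self-adjoint operator $J\ge-\theta I$
let $H(J,\theta)$ be its spectral subspace for $(\theta,\infty)$. Let
$R(J,\theta)$ be the square root of $J$ on this subspace, regarded as a map into
the whole space. Then
\begin{equation}\label{eq-trunc}
  \|R(J,\theta)R(J,\theta)^*-J\|\le\theta .
\end{equation}

The vertices whose distance from the root lies in $[in,(i+1)n)$ form the $i$-th
{\it band}. Those at distance exactly $in$ are its {\it top} vertices. A point
$x\in X_t$ is {\it old} at $t$ if $s(x)$ and $t$ lie in different bands. Let
$Q_t$ be the projection onto the old points, and let $G_t$ be the diagonal
operator on $l_2(X_t)$ which equals $M$ at the old points and $1$ at the others.

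If $t$ is a top vertex, then $Q_tV_u=0$ for all $u>t$ by the assumption on the
length. So \eqref{eq-tail} gives
\begin{equation}\label{eq-top}
  \|Q_tD_tQ_t\|\le\eps,\qquad \|G_tD_tG_t-D_t\|\le(M^2+1)\eps\le\delta/2 .
\end{equation}
For every $t$ we have $D_t\ge-\eps I$, and hence $G_tD_tG_t\ge-\delta I$.

\smallskip
{\it The construction.} Let $H_t$, $R_t$ be the space and the map which belong
to the pair $(G_tD_tG_t,\delta)$, and let $H_t^{\inn}$, $R_t^{\inn}$ belong to
$(G_tD_t^{\inn}G_t,\delta)$. For a top vertex $t$ let, in addition,
$H_t^\flat$, $R_t^\flat$ belong to $(D_t,\delta/2)$, and let $H_t^\sharp$,
$R_t^\sharp$ belong to $(M^2D_t,\delta)$. Then $H_t^\flat\subseteq H_t^\sharp$,
and we denote the orthogonal projection by $\Pi_t:H_t^\sharp\to H_t^\flat$.

By \eqref{eq-in} the space $H_t^{\inn}$ is a direct sum. A child $c$ contributes
$H_c$ if it lies in the band of $t$, and $H_c^\sharp$ if it is a top vertex. A
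point $x$ with $s(x)=t$ and $\Delta(x)>\delta$ contributes $\C e_x$. The map
$R_t^{\inn}$ is the corresponding direct sum of the maps $R_c$, $R_c^\sharp$ and
$\Delta(x)^{1/2}$.

Since $G_tV_tV_t^*G_t$ has rank at most $r$, we have
$\dim H_t^{\inn}\le\dim H_t+r$. By \eqref{eq-trunc} and Lemma \ref{lem-polar}
with $b^2=2\delta$, there is a co-isometry $U_t:H_t\oplus\C^r\to H_t^{\inn}$
such that
\begin{equation}\label{eq-local}
  \|\,[R_t,\ G_tV_t]-R_t^{\inn}U_t\|\le3\sqrt\delta .
\end{equation}
At a top vertex, \eqref{eq-top} implies $\dim H_t\le\dim H_t^\flat$ and
$\|R_t^\flat(R_t^\flat)^*-R_tR_t^*\|\le2\delta$. So there is also a co-isometry
$U_t^\flat:H_t^\flat\to H_t$ with
\begin{equation}\label{eq-flat}
  \|R_t^\flat-R_tU_t^\flat\|\le3\sqrt\delta .
\end{equation}

Starting from the leaves, we define maps from these spaces into $l_2(X_t)$ by
\[
  [O_t,\ V_t']=O_t^{\inn}U_t,\qquad O_t^\flat=O_tU_t^\flat,\qquad
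  O_t^\sharp=O_t^\flat\Pi_t .
\]
Here $O_t^{\inn}$ is the direct sum of the maps $O_c$, $O_c^\sharp$ and
$\Delta(x)^{1/2}$. As $U_t$, $U_t^\flat$ and $\Pi_t$ are co-isometries,
\[
  O_tO_t^*+V_t'(V_t')^*=\sum_{c\text{ child of }t}O_cO_c^*
  +\sum_{s(x)=t,\ \Delta(x)>\delta}\Delta(x)e_xe_x^* .
\]
At the root $D_t=\Delta-S$, so $H_t=\{0\}$ there. Summing over all vertices, we
see that $S'$ arises from $\Delta$ by replacing the entries not exceeding
$\delta$ by zero.

\smallskip
{\it The estimate.} For a vertex $t$ let $\widetilde H_t$ be the direct sum of
the spaces $H_c^\sharp$, where $c<t$ runs through the top vertices of the next
band, and of the lines $\C e_x$, where $x\in X_t$ is not old and
$\Delta(x)>\delta$. On this space consider
\[
  \widetilde R_t=\bigoplus_cR_c^\sharp\oplus\Delta^{1/2},\qquad
  \widetilde O_t=\bigoplus_cO_c^\sharp\oplus\Delta^{1/2},\qquad
  \widetilde\Pi_t=\bigoplus_c\Pi_c\oplus0 .
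\]
Define contractions $W_t:H_t\oplus\C^r\to\widetilde H_t$ recursively: apply
$U_t$, and then apply $W_c|_{H_c}$ to each summand $H_c$ of $H_t^{\inn}$ which
comes from a child in the same band. A band has at most $n$ levels, so induction
and \eqref{eq-local} give
\begin{equation}\label{eq-band}
  [O_t,\ V_t']=\widetilde O_tW_t,\qquad
  \|\,[R_t,\ G_tV_t]-\widetilde R_tW_t\|\le3n\sqrt\delta .
\end{equation}

Let $\beta$ be the maximum of $\|O_c^\flat-R_c^\flat\|$ over all top vertices.
We have $\|M^{-1}R_c^\sharp-R_c^\flat\Pi_c\|\le\sqrt\delta$. Therefore every
contraction $W$ into $\widetilde H_t$ satisfies
\begin{equation}\label{eq-old}
  \|(\widetilde O_t-G_t^{-1}\widetilde R_t)W\|
  \le\beta\,\|\widetilde\Pi_tW\|+\sqrt\delta .
\end{equation}

Now let $t$ be a top vertex and put $W=W_t|_{H_t}U_t^\flat$. By \eqref{eq-flat}
and \eqref{eq-band}, $O_t^\flat=\widetilde O_tW$ and
$\|R_t^\flat-\widetilde R_tW\|\le(3n+3)\sqrt\delta$. By \eqref{eq-trunc} and
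\eqref{eq-top}, $\|Q_tR_t^\flat\|^2\le\eps+\delta/2\le\delta$. On the other
hand, $\|R_c^\sharp h\|\ge M\sqrt{\delta/2}\,\|\Pi_ch\|$ for
$h\in H_c^\sharp$. Consequently
\[
  M\sqrt{\delta/2}\,\|\widetilde\Pi_tW\|\le\|Q_t\widetilde R_tW\|
  \le(3n+4)\sqrt\delta ,
\]
and the choice $M=20n$ yields $\|\widetilde\Pi_tW\|\le1/2$. We insert this and
\eqref{eq-old} into
\[
  O_t^\flat-R_t^\flat=(\widetilde O_t-G_t^{-1}\widetilde R_t)W
  +G_t^{-1}(\widetilde R_tW-R_t^\flat)+(G_t^{-1}-I)R_t^\flat
\]
and obtain $\beta\le\beta/2+(3n+5)\sqrt\delta$. Thus $\beta\le16n\sqrt\delta$.
Finally, for an arbitrary vertex, \eqref{eq-band} and \eqref{eq-old} give
\[
  \|V_t'-V_t\|\le\beta+(3n+1)\sqrt\delta\le20n\sqrt\delta=800\,n^2\sqrt\eps .
  \qedhere
\]
\end{proof}

If the length is not bounded, we truncate along an increasing family of
subspaces instead of spectral subspaces. The price is a second set of columns.
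The proof uses shorted operators, cf.~\cite{AT}, and maximal negative subspaces
as in Hankel norm approximation, cf.~\cite{DV}.

\begin{theorem}\label{th-flex}
Let $\{V_t\}$ be a nested system of width $r$. Suppose that
$\|S-\Delta\|\le\eps$, where $\Delta$ is diagonal, $0\le\Delta\le I$ and
$0<\eps\le1$. Then there is a nested system $\{V_t'\}$ of width $2r$ whose frame
operator $S'$ is diagonal, with $S'\le I$ and
\[
  \|V_t'-[V_t,\ 0]\|\le8\,\eps^{1/4}\qquad\text{for every }t .
\]
\end{theorem}

\begin{proof}
Form the operators $D_t$ with $\Delta+\eps I$ in place of $\Delta$. Then
$0\le D_t\le D_t^{\inn}\le2I$ by \eqref{eq-tail}, and $D_t\le2\eps I$ at the
root. Put $\delta=3\eps$ and $\eta=\sqrt\delta$.

Starting from the leaves, we choose subspaces $F_t\subseteq l_2(X_t)$ of maximal
dimension on which $D_t-\delta I$ is negative definite. Let $F_t^{\inn}$ be the
direct sum of the spaces $F_c$ of the children and of the lines $\C e_x$ with
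$s(x)=t$ and $\Delta(x)+\eps<\delta$. By \eqref{eq-in} it is a negative subspace
of maximal dimension for $D_t^{\inn}-\delta I$. It is also negative for the
smaller operator $D_t-\delta I$. By the law of inertia it extends to a negative
subspace $F_t$ of maximal dimension, and
\[
  F_t^{\inn}\subseteq F_t,\qquad \dim F_t\le\dim F_t^{\inn}+r .
\]
At the root, $F_t$ is the whole space.

Define $\Gamma_t\ge0$ on $l_2(X_t)$ by
\[
  \langle\Gamma_tu,u\rangle=\min_{f\in F_t}
  \langle(D_t+\eta I)(u+f),u+f\rangle ,
\]
and define $\Gamma_t^{\inn}$ in the same way from $D_t^{\inn}$ and
$F_t^{\inn}$. Clearly $C_t=\Gamma_t^{\inn}-\Gamma_t\ge0$. The operator
$\Gamma_t^{\inn}$ is the direct sum of the operators $\Gamma_c$ and of a
diagonal operator on $\{x:s(x)=t\}$ with entries at most $1+\eps+\eta$. Since
$\Gamma_t=0$ at the root, $\sum_tC_t$ is diagonal and at most
$(1+\eps+\eta)I$.

We claim that $C_t$ has rank at most $2r$. Let $\tilde u=u+f$ be the minimizing
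vector in the definition of $\Gamma_t^{\inn}$. It depends linearly on $u$ and
satisfies $(D_t^{\inn}+\eta I)\tilde u\perp F_t^{\inn}$. So the conditions
\[
  V_t^*\tilde u=0,\qquad (D_t^{\inn}+\eta I)\tilde u\perp F_t
\]
define a subspace of codimension at most $2r$. For $u$ in this subspace the
vector $\tilde u$ is also minimizing for $\Gamma_t$, with the same value. Hence
$\langle C_tu,u\rangle=0$ there, which proves the claim.

Next, $\Gamma_t\le D_t+\eta I$. For $f\in F_t$ the Cauchy-Schwarz inequality
gives $|\langle D_tu,f\rangle|\le\sqrt{2\delta}\,\|u\|\,(\|u\|+\|u+f\|)$.
Therefore
\[
  \langle(D_t+\eta I)(u+f),u+f\rangle\ge\langle D_tu,u\rangle
  -\bigl(2\sqrt{2\delta}+2\delta/\eta\bigr)\|u\|^2 ,
\]
so that $-5\eta I\le\Gamma_t-D_t\le\eta I$. The same bounds hold for
$\Gamma_t^{\inn}-D_t^{\inn}$. It follows that $\|C_t-V_tV_t^*\|\le6\eta$.

By Lemma \ref{lem-polar} we can write $C_t=Z_tZ_t^*$ with
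$Z_t:\C^{2r}\to l_2(X_t)$ and $\|Z_t-[V_t,\ 0]\|\le2\sqrt{6\eta}$. Put
$V_t'=(1+\eps+\eta)^{-1/2}Z_t$. The total error is at most
$2\sqrt{6\eta}+(\eps+\eta)/2\le8\eps^{1/4}$.
\end{proof}

\section{Approximation of wavelet frames in $L^2(\R^d)$}

Let $A$ be an integer $d\times d$ matrix all of whose eigenvalues have modulus
greater than one. Put $a=|\det A|\ge2$ and let $B$ be the transpose of $A$. A
tuple $\Psi=(\psi^1,\dots,\psi^r)$ in $L^2(\R^d)$ generates the affine system
\[
  \psi^l_{j,k}(x)=a^{j/2}\psi^l(A^jx-k),\qquad j\in\Z,\ k\in\Z^d,\ 1\le l\le r .
\]
Distances between tuples refer to the norm $(\sum_l\|\psi^l\|^2)^{1/2}$. We use
the Fourier transform with kernel $e^{-2\pi ix\cdot\xi}$, regard
$\widehat\Psi(\xi)$ as a row vector, and set
$\|\Psi\|_{H^\alpha}^2=\int(1+|\xi|^2)^\alpha|\widehat\Psi(\xi)|^2d\xi$.

A point $t$ of $\T^d=\R^d/\Z^d$ is a coset in $\R^d$. On $l_2(t)$ consider the
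matrix
\begin{equation}\label{eq-K}
  K_\Psi(y,y')=\sum_{i\in\Z:\ B^i(y-y')\in\Z^d}
  \widehat\Psi(B^iy)\,\widehat\Psi(B^iy')^*,\qquad y,y'\in t .
\end{equation}
It is the dual Gramian of the quasi-affine system of A.~Ron and Z.~Shen. We need
the following theorem of these authors. A decay assumption in their work was
removed by C.~K.~Chui, X.~Shi and J.~St\"ockler.

\begin{theorem}[\cite{RS1,RS2,CSS}]\label{th-RS}
The affine system of $\Psi$ is a Bessel sequence with bound $C_2$ if and only if
$K_\Psi\le C_2I$ on almost every coset. It is a frame with bounds $C_1$, $C_2$
if and only if $C_1I\le K_\Psi\le C_2I$ on almost every coset. In particular,
$\Psi\in\cP_r$ if and only if $K_\Psi=I$ on almost every coset.
\end{theorem}

Exceptional null sets are always enlarged so as to be invariant under $B$,
$B^{-1}$ and integer translations, and are then ignored.

\begin{definition}
A tuple $\Phi$ has {\it defect at most} $\eps$ if, on almost every coset, the
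diagonal entries of $K_\Phi$ are at most $1$ and the off-diagonal part of
$K_\Phi$ has norm at most $\eps$.
\end{definition}

In this case $|\widehat\Phi|\le1$. By Theorem \ref{th-RS}, the generator of a
frame with bounds $1-\eps$ and $1$ has defect at most $\eps$.

Fix an open ellipsoid $\cU$ centered at $0$ with $B^{-1}\cU\subset\cU$, so small
that the quotient map onto $\T^d$ is injective on it. We also regard subsets of
$\cU$ as subsets of $\T^d$. The {\it shells}
$\Omega_j=B^j(\cU\setminus B^{-1}\cU)$, $j\in\Z$, form a partition of
$\R^d\setminus\{0\}$. For $x\in\Omega_0$ we write $x_j=B^jx$ and
$t_j(x)=x_j+\Z^d$.

The map $\sigma(t)=Bt$ preserves the Haar measure of $\T^d$. It is ergodic,
since no eigenvalue of $B$ is a root of unity, cf.~\cite[Ch.~1]{Wal}. We have
$t_{j+1}(x)=\sigma t_j(x)$, and therefore
\begin{equation}\label{eq-meas}
  \int_{\Omega_0}f(t_j(x))\,dx\le\int_{\T^d}f(t)\,dt
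  \qquad(f\ge0,\ j\ge0).
\end{equation}

\begin{theorem}\label{th-transfer}
Let $\Phi$ be an $r$-tuple in $L^2(\R^d)$ of defect at most $\eps$.
\begin{itemize}
\item[(i)] If $\widehat\Phi$ is supported in $n$ consecutive shells, then
$\dist(\Phi,\cP_r)\le800\,n^2\sqrt{r\eps}$.
\item[(ii)] If $\eps<1$, then
$\dist((\Phi,0),\cP_{2r})\le12\sqrt r\,\eps^{1/4}$, where $r$ zero functions
have been appended to $\Phi$.
\end{itemize}
\end{theorem}

\begin{proof}
We cut most of the orbits $\{x_j\}$ into finite trees and apply section one to
each tree. Let $\gamma>0$, with $\eps+2\gamma\le1$ in case (ii). Choose $m\ge1$
such that the integral of $|\widehat\Phi|^2$ outside the shells $\Omega_j$,
$|j|\le m$, is at most $\gamma$. In case (i) we require that the $n$ given
shells be among these.

\smallskip
{\it The trees.} The function
\[
  h(t)=\sum_{y\in t\setminus B^m\cU}\ \sum_{i\ge1}|\widehat\Phi(B^iy)|^2
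\]
has integral at most $\gamma\sum_{i\ge1}a^{-i}\le\gamma$ over $\T^d$. So for
some $q$ the set $\{h\le2\gamma\}\setminus B^{-q}\cU$ has positive measure. For
a subset $\Theta$ of it of positive measure put
\[
  \kappa(x)=\min\{j\in\Z: t_j(x)\in\Theta\},\qquad x\in\Omega_0 .
\]
Then $\kappa>-q$, and $\kappa$ is finite almost everywhere by ergodicity. For
fixed $j$ the measure of $\{x:t_j(x)\in E\}$ tends to zero with the measure of
$E$. Hence we can choose first $\Theta$ small, then $N$ large, and then
$p>\max(m,q)$ with $a^{-p}\le\gamma$, so that each of the sets
\[
  \{\kappa\le m\},\qquad\{\kappa>N\},\qquad
  \{x:t_j(x)\in B^{-p}\cU\text{ for some }0<j\le N\}
\]
has measure less than $\gamma a^{-m}/6$. The other points of $\Omega_0$ are
called {\it good}. By the injectivity on $\cU$, a good point satisfies
\begin{equation}\label{eq-noreturn}
  t_j(x)\notin B^{-p}\cU\qquad\text{for }-p<j\le\kappa(x).
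\end{equation}

In case (i) let $j_0$ be the index of the lowest of the $n$ shells, and in case
(ii) let $j_0=1-p$. For $\omega\in\Theta$ let $X^\omega$ be the set of good $x$
with $t_{\kappa(x)}(x)=\omega$. It is finite because $\kappa\le N$. If it is not
empty, the cosets
\[
  t_j(x),\qquad x\in X^\omega,\quad j_0\le j\le\kappa(x),
\]
form a finite tree with root $\omega$ and parent map $\sigma$. Indeed, the
forward orbit of such a coset first enters $\Theta$ after $\kappa(x)-j$ steps,
at the point $\omega$. This also shows that different roots give disjoint trees.

Put $s(x)=t_{j_0}(x)$, and for $t=t_j(x)$ let the row $x$ of $V_t$ be
$\widehat\Phi(x_j)$. We obtain a nested system of width $r$, which has length at
most $n$ in case (i). The diagonal entries of its frame operator $S$ are at most
$1$.

Let $x\ne x'$ lie in $X^\omega$ and put $y=x_{\kappa(x)}$,
$y'=x'_{\kappa(x')}$. These are distinct points of $\omega$. We claim that
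\begin{equation}\label{eq-compare}
  K_\Phi(y,y')=S(x,x')+\sum_{i\ge1}\widehat\Phi(B^iy)\widehat\Phi(B^iy')^* .
\end{equation}
The terms of \eqref{eq-K} with $i\le0$ for which both $\kappa(x)+i$ and
$\kappa(x')+i$ are at least $j_0$ add up to $S(x,x')$. Suppose that a term has,
say, $\kappa(x)+i<j_0$. In case (i) it vanishes. In case (ii) the point $B^iy$
lies in $B^{-p}\cU$. By \eqref{eq-noreturn} so does the congruent point $B^iy'$,
and this forces $y=y'$. So there is no such term, and \eqref{eq-compare}
follows.

The sums in \eqref{eq-compare} are the entries of a positive matrix of trace at
most $h(\omega)\le2\gamma$, because $\kappa>m$ on $X^\omega$. Hence $S$ is
within $\eps+2\gamma$ of its diagonal.

Theorem \ref{th-length} or Theorem \ref{th-flex} now gives a nested system
$\{V_t'\}$ with a diagonal frame operator $S'\le I$ and with
$\|V_t'-V_t\|\le\rho$. In case (i) the width is $r'=r$ and
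$\rho=800n^2(\eps+2\gamma)^{1/2}$. In case (ii) the width is $r'=2r$ and
$\rho=8(\eps+2\gamma)^{1/4}$, and $V_t$ and $\Phi$ are padded with zeros.

The choice can be made measurably in $\omega$. Indeed, $\Theta$ splits into
countably many measurable sets on each of which the combinatorial data are
constant and the points of $X^\omega$ depend measurably on $\omega$. The
required relation between $\{V_t\}$ and $\{V_t'\}$ is closed and has compact
sections, so the Kuratowski--Ryll-Nardzewski selection theorem applies.

\smallskip
{\it The Parseval wavelet.} Let $P$ be the set of points $x_j$ with $x$ good and
$j_0\le j\le\kappa(x)$. For $x_j\in P$ let $\widehat{\Psi'}(x_j)$ be the row $x$
of $V'_{t_j(x)}$. For every $x\in\Omega_0$ put
\[
  \widehat{\Psi'}(x_{-p})=\bigl(\sqrt{1-S'(x,x)},0,\dots,0\bigr),
\]
where $S'(x,x)$ means $0$ if $x$ is not good. Elsewhere let $\widehat{\Psi'}=0$.
Then $\sum_j|\widehat{\Psi'}(x_j)|^2=1$, so the diagonal entries of $K_{\Psi'}$
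are equal to $1$.

Let $y\ne y'$ lie in one coset, and suppose that some term of $K_{\Psi'}(y,y')$
is not zero. Then $B^iy=x_j$ and $B^iy'=x'_{j'}$ are distinct congruent points
of $P\cup\Omega_{-p}$. By \eqref{eq-noreturn} and the injectivity on $\cU$,
neither lies in $\Omega_{-p}$. So their coset is a vertex of one of the trees,
$\kappa(x)-j=\kappa(x')-j'$, and $x\ne x'$. The nonzero terms of
$K_{\Psi'}(y,y')$ thus correspond to common vertices of $x$ and $x'$ in this
tree, and $K_{\Psi'}(y,y')=S'(x,x')=0$. By Theorem \ref{th-RS},
$\Psi'\in\cP_{r'}$.

A coset $t$ meets $P$ only if it is a vertex, and then $t\cap P$ corresponds
bijectively to $X_t$. Denoting the Hilbert-Schmidt norm by $\|\cdot\|_{c_2}$, we
get
\[
  \int_P|\widehat{\Psi'}-\widehat\Phi|^2
  =\int_{\{t\text{ is a vertex}\}}\|V_t'-V_t\|_{c_2}^2\,dt\le r'\rho^2 .
\]
Outside $P$ the integral of $|\widehat{\Psi'}|^2$ is at most
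$a^{-p}\le\gamma$. That of $|\widehat\Phi|^2$ is at most
$\gamma+\frac12\gamma a^{-m}\sum_{j\le m}a^j\le2\gamma$. Hence
$\|\Psi'-\Phi\|^2\le r'\rho^2+6\gamma$. Letting $\gamma\to0$ proves both
statements.
\end{proof}

Part (ii) applies to every wavelet frame with bounds $1-\eps$ and $1$. In order
to use part (i) we must cut off high and low frequencies without increasing the
defect too much. This is possible after a small set of orbits has been removed.

\begin{theorem}\label{th-main}
For every $\alpha>0$ there is a constant $C=C(A,\alpha)$ with the following
property. If $0<\eps\le1/2$ and $L\ge1$, and if the $r$-tuple $\Psi$ generates a
frame with bounds $1-\eps$ and $1$ and satisfies $\|\Psi\|_{H^\alpha}\le L$,
then
\[
  \dist(\Psi,\cP_r)\le C\sqrt{r\eps}\,\log^2(L/\eps).
\]
\end{theorem}

\begin{proof}
Let $\tau_j$ be the integral of $|\widehat\Psi|^2$ over the shells $\Omega_i$
with $i\ge j$. Since $B$ is expansive, $\tau_j\le C_0L^2\lambda^{-j}$ for
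$j\ge1$, where $C_0$ and $\lambda>1$ depend only on $A$ and $\alpha$. So we can
choose positive integers $k\le m$ and $p$, all of size $O(\log(L/\eps))$, with
\[
  \tau_k\le\eps,\qquad \eps^{-2}\sum_{j>m}j^4\tau_j\le\eps a^{-k},\qquad
  ma^{-p}\le\eps a^{-k}.
\]
Put $b_j(t)=\sum_{y\in t\cap\Omega_j}|\widehat\Psi(y)|^2$, so that
$\int_{\T^d}b_j\le\tau_j$. We {\it keep} a point $x\in\Omega_0$ if
\[
  b_j(t_j(x))\le\eps^2j^{-4}\ \text{ for }j>m,\qquad
  t_j(x)\notin B^{-p}\cU\ \text{ for }0<j\le m .
\]
By \eqref{eq-meas} and Markov's inequality, the points which are not kept have
measure at most $2\eps a^{-k}$.

Restrict $\widehat\Psi$ to the orbits of the kept points, and split the result
as $\widehat\Psi_-+\widehat\Phi+\widehat\Psi_+$ according to the shells
$j\le-p$, $-p<j\le m$ and $j>m$. Since $|\widehat\Psi|\le1$,
\[
  \|\Psi-\Phi\|^2\le a^{-p}+\tau_k+2\eps a^{-k}\sum_{j<k}a^j\le4\eps .
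\]

We show that $\Phi$ has defect at most $7\eps$. On a coset $t$ we have
$K_\Psi=T_\Psi T_\Psi^*$. Here $T_\Psi$ has the rows $y\in t$ and the columns
$(i,u,l)$, where $i\in\Z$, $u$ is a coset meeting $B^it$, and $1\le l\le r$. Its
entry is $\widehat{\psi^l}(B^iy)$ if $B^iy\in u$ and zero otherwise. The matrix
$T_\Psi$ is linear in $\Psi$, and the restriction to the kept orbits replaces
some rows by zero. So $T_{\Psi_-+\Phi+\Psi_+}$ is a contraction, and the
off-diagonal part of $K_{\Psi_-+\Phi+\Psi_+}$ has norm at most $\eps$.

The part of $\Psi_+$ which belongs to a single shell $\Omega_j$ gives a direct
sum of blocks indexed by $(i,u)$, since every orbit meets $\Omega_j$ once. A
block can be nonzero only if $u=t_j(x)$ for a kept $x$, and then its
Hilbert-Schmidt norm is at most $b_j(u)^{1/2}\le\eps j^{-2}$. Hence
$\|T_{\Psi_+}\|\le\eps$. Removing $\Psi_+$ thus changes the matrix $K$ by at
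most $3\eps$, and its off-diagonal part by at most $6\eps$.

A coset which meets $B^{-p}\cU$ contains no point where $\widehat\Phi\ne0$ and
at most one point where $\widehat\Psi_-\ne0$. So removing $\Psi_-$ changes only
the diagonal. This proves the bound $7\eps$. Theorem \ref{th-transfer}(i) with
$n=m+p$ yields
\[
  \dist(\Psi,\cP_r)\le2\sqrt\eps+800(m+p)^2\sqrt{7r\eps}. \qedhere
\]
\end{proof}

The next example shows that the exponent $1/2$ cannot be improved, either in
Theorem \ref{th-main} or in Theorem \ref{th-transfer}(i).

\begin{example}
Let $d=r=1$, $A=2$, $0<\eps<1$ and $\theta=\eps/4$. Put
$E_0=\{1/16\le|\xi|<1/8\}$, $E=[1/4,5/16)$ and
\[
  \widehat\psi=\sqrt{1-\eps}\;\chi_{E_0}+\sqrt\theta\,(\chi_E+\chi_{E+1}).
\]
The dyadic dilates of $E_0$ tile the line, and no point of $E_0$ is congruent to
another point of the support. The matrices $T$ of the last proof which belong to
$\chi_E$ and to $\chi_{E+1}$ are contractions, having at most one nonzero entry
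in each row and column. Thus $0\le K_\psi-(1-\eps)I\le4\theta I$, and $\psi$
generates a frame with bounds $1-\eps$ and $1$.

Let $\psi'\in\cP_1$ and $g=\widehat{\psi'}-\widehat\psi$. For $\xi\in E$ the
function $\widehat\psi$ vanishes at $2^j\xi$ and at $2^j(\xi+1)$ for all
$j\ge1$. So the equation $K_{\psi'}(\xi,\xi+1)=0$ gives
\begin{align*}
  \theta&\le\sqrt\theta\,\bigl(|g(\xi)|+|g(\xi+1)|\bigr)
  +\sum_{j\ge0}|g(2^j\xi)|\,|g(2^j(\xi+1))|\\
  &\le\frac\theta2+\frac32\sum_{j\ge0}
  \bigl(|g(2^j\xi)|^2+|g(2^j(\xi+1))|^2\bigr).
\end{align*}
The sets $2^jE$ and $2^j(E+1)$ are pairwise disjoint. Integration over $E$
yields $\|g\|^2\ge\theta/48$. Hence $\dist(\psi,\cP_1)\ge\sqrt\eps/14$.
\end{example}

Let us remark that the distance need not be attained. A multiple $c\psi$,
$0<c<1$, of the Shannon wavelet has defect zero. By Theorem
\ref{th-transfer}(i) its distance from $\cP_1$ is zero, although it does not
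belong to $\cP_1$. For this reason we estimate the distance and do not look for
a best approximation.

\section{Riesz wavelets and approximation in the operator norm}

The square root in the last example is caused by redundancy. For Riesz bases the
familiar semi-orthogonalization, cf.~\cite{Bow}, gives a linear bound without
any regularity. It uses the Gram-Schmidt process between the scales and
L\"owdin's process within one scale.

\begin{proposition}\label{prop-riesz}
If the $r$-tuple $\Psi$ generates a Riesz basis with bounds $1-\eps$ and $1$,
where $\eps\le1/2$, then there is an $r$-tuple $\Psi'$ which generates an
orthonormal basis and satisfies $\|\Psi-\Psi'\|\le3\sqrt r\,\eps$.
\end{proposition}

\begin{proof}
Let $\mathcal V_i$ be the closed span of the functions $\psi^l_{j,k}$ with
$j\ge i$. The projection $P$ onto $\mathcal V_1$ commutes with the integer
translations. The Gram matrix of the basis is within $\eps$ of the identity, so
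\[
  (1-\eps)\|P\psi^l\|^2\le\sum_{j\ge1}\sum_{k,l'}
  |\langle\psi^l,\psi^{l'}_{j,k}\rangle|^2\le\eps^2 .
\]
The integer translates of the functions $(I-P)\psi^l$ form a Riesz basis of
$\mathcal V_0\ominus\mathcal V_1$ with bounds $1-\eps$ and $1$. The polar
decomposition turns it into an orthonormal basis which again consists of
translates, and moves each vector by at most $\eps$. The spaces $\mathcal V_i$
have dense union and trivial intersection. So the dilates of the new basis form
an orthonormal basis of $L^2(\R^d)$.
\end{proof}

The polar decomposition approximates a nearly tight frame in the operator norm
of the synthesis operators, and not only vector by vector. We conclude by
showing that no procedure which keeps the wavelet structure can do the same. Let
$d=r=1$ and $A=2$, and denote the synthesis operator of the affine system of
$\psi$ by $F_\psi$. The obstruction is the classical fact that an outer function
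of almost constant modulus can have a widely varying argument.

\begin{theorem}\label{th-norm}
For every $0<\eps<1$ there is a band-limited $\psi$ which generates a Riesz
basis of $L^2(\R)$ with bounds $1-\eps$ and $1$, such that
\[
  \|F_\psi-F_{\psi'}\|>1/4\qquad\text{for all }\psi'\in\cP_1 .
\]
\end{theorem}

\begin{proof}
We may assume $\eps\le1/10$. For $0<\rho<1$ the function
\[
  g(z)=-\frac\eps4+\frac{i\eps}{2\pi}\log\frac{1+\rho z}{1-\rho z}
\]
has real part in $(-\eps/2,0)$ on the closed unit disc. Choose $\rho$ so that
$\operatorname{Im}g(\pm1)=\pm\pi/2$. A Taylor polynomial $f(z)=\sum_kf_kz^k$ of
$e^g$ of high degree satisfies
\[
  \sqrt{1-\eps}\le|f|\le1\ \text{ on the closed disc},\qquad
  |f(1)-f(-1)|>1.9 .
\]
By the Schwarz-Pick lemma $|f_1|\le1-|f_0|^2\le\eps$. By von Neumann's
inequality, for every contraction $J$,
\begin{equation}\label{eq-vN}
  \|f(J)\|\le1,\qquad\|f(J)^{-1}\|\le(1-\eps)^{-1/2}.
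\end{equation}

The set $\Sigma=[-1,-1/2)\cup[1/2,1)$ tiles the line both by dilation and by
translation. We write $\equiv$ for congruence modulo $1$. For irrational $\xi$
let $\mathcal O$ be the set of points of $\Sigma$ of the form $2^i\xi+q$ with
$i\in\Z$ and $q$ a dyadic rational. For $x,z\in\mathcal O$ we say that $x$
{\it passes through} $z$ if $2^jx\equiv z$ for some $j\in\Z$, which is then
unique. Given $\varphi\in L^2(\R)$, put
$\mathbf T_\varphi(x,z)=\widehat\varphi(2^jx)$ in this case and
$\mathbf T_\varphi(x,z)=0$ otherwise.

Any finitely many points of $\mathcal O$ have dilates in a common coset, and the
corresponding entries of $\mathbf T_\varphi\mathbf T_\varphi^*$ and of
$K_\varphi$ agree. So Theorem \ref{th-RS} holds with
$\mathbf T_\varphi\mathbf T_\varphi^*$ on $l_2(\mathcal O)$, for almost every
$\xi$, in place of $K_\varphi$.

The map $\pi(x)=x/2-\operatorname{sgn}x$ is an injection of $\Sigma$ into
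$\{1/2\le|x|\le3/4\}$, and $2\pi(x)\equiv x$. Define $\psi$ by
$\widehat\psi=f_k$ on $2^k\pi^k(\Sigma)$, $k\ge0$, and $\widehat\psi=0$
elsewhere. Then $\mathbf T_\psi=f(J)$ for the isometry $Je_x=e_{\pi(x)}$. By
\eqref{eq-vN}, $\psi$ generates a frame with bounds $1-\eps$ and $1$.

Replacing $f(z)$ by $f(uz)$, $0\le u\le1$, gives a norm continuous path of
surjective synthesis operators. For $u=0$ we get a multiple of the Shannon
basis. The dimension of the kernel is constant along such a path, so $\psi$
generates a Riesz basis.

Suppose that $\psi'\in\cP_1$ and $\|F_\psi-F_{\psi'}\|\le c=1/4$. For almost
every $\xi$ the matrix $\mathbf T_{\psi'}$ then has orthonormal rows, and
$\|\mathbf T_\psi-\mathbf T_{\psi'}\|\le c$. Fix such a $\xi$ and a point
$z_0\in\mathcal O$. Put $z_k=\pi^k(z_0)$ for $k>0$, and for $k<0$ let
$z_k\in\Sigma$ be congruent to $2^{-k}z_0$. Thus $2z_{k+1}\equiv z_k$ for all
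$k$.

Let $N$ and $N'$ be the submatrices of $\mathbf T_\psi$ and $\mathbf T_{\psi'}$
on the points $z_k$. The matrix $N$ is $f$ applied to a weighted shift with
weights $0$ and $1$. In particular it is lower triangular, and by \eqref{eq-vN}
its section on the indices $\le k$ is bounded below by $\sqrt{1-\eps}$. Its
section on the indices $\ge0$ is the Toeplitz matrix of $f$.

Let $k\ge0$ and $i\le k$. Then $z_i$ does not pass through $z_{k+2}$. Otherwise
irrationality would force $2^{i-k-2}z_i\equiv z_{k+2}$. But the left side has
modulus less than $1/4$, and the right side is at distance more than $1/4$ from
the integers.

Now let $l\ge k+2$. A point through which both $z_i$ and $z_l$ pass must be one
of the $z_j$ with $j\le k+1$, since the other points through which $z_l$ passes
are carried to $z_{k+2}$ by repeated doubling. The orthogonality of the two rows
therefore reads
\[
  \sum_{j\le k}N'_{ij}\overline{N'_{lj}}=-N'_{i,k+1}\overline{N'_{l,k+1}}
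  \qquad(i\le k).
\]
The matrix $(N'_{ij})_{i,j\le k}$ is bounded below by $\sqrt{1-\eps}-c$, and the
column $(N'_{i,k+1})_{i\le k}$ has norm at most $c$. Hence
\[
  |N'_{lk}|\le\mu\,|N'_{l,k+1}|,\qquad\mu=\frac c{\sqrt{1-\eps}-c}<0.36 .
\]

From now on we consider only indices $\ge0$. The first subdiagonal of $N'$ is
bounded by $c+\eps$, so its $m$-th subdiagonal is bounded by
$\mu^{m-1}(c+\eps)$. Its first superdiagonal is bounded by $c$, and the higher
ones vanish. Thus the sum of the odd diagonals of $N'$ has norm at most
\[
  c+\frac{c+\eps}{1-\mu^2}<0.66 .
\]
The sum of the odd diagonals of $N$ is the Toeplitz matrix of
$(f(z)-f(-z))/2$, whose norm exceeds $0.95$. Passing to the odd diagonals does
not increase the norm, so the two norms differ by at most $c=0.25$. This
contradiction proves the theorem.
\end{proof}

By Proposition \ref{prop-riesz} the function $\psi$ of Theorem \ref{th-norm} is
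nevertheless within $3\eps$ of an orthonormal wavelet in $L^2(\R)$.

\end{document}
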